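\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\one{\mathbf{1}}

\title{The sharp maximum degree for optimally spread\\ embeddings of spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pham, Sah, Sawhney and Simkin proved that an $n$-vertex graph of minimum degree $\delta n$, with $\delta>1/2$, supports an $O(1/n)$-spread distribution on the embeddings of any spanning tree of bounded degree. Bastide, Legrand-Duchesne and M\"uyesser showed that the image of a root may be prescribed, and asked whether the degree bound can be relaxed.

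We determine how far it can be relaxed. The rooted statement holds for trees of maximum degree up to $(1-\eps)\kappa(\delta)n/\log n$, for an explicit function $\kappa$, and fails at $(1+\eps)\kappa(\delta)n/\log n$. We also find the corresponding function for oriented trees in digraphs. For $\delta>(\sqrt5-1)/2$ both functions equal $\log\frac{\delta}{1-\delta}$, and they are optimal even without a prescribed root. In this range the extremal trees can still be embedded slightly beyond the threshold. Thus the minimum degree that forces a spread embedding can be larger, by a term linear in $n$, than the one that forces an embedding.
\end{abstract}

\section{Introduction}

A Dirac-type theorem gives a minimum degree condition under which a graph contains a given spanning subgraph. Such a condition usually forces much more than a single copy. One may ask how many copies there are (\emph{enumeration}), and whether some copy survives when edges are deleted at random (\emph{robustness}). By the theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP}, both questions can be approached together, by constructing a random embedding that is not much more predictable than a random injection.

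\begin{definition}[\cite{PSSS}]
A random injection $\phi\colon X\to Y$ is \emph{$q$-spread} if
\[
\P[\phi(x_i)=y_i\text{ for all }i\in[m]]\le q^m
\]
for every $m$, all distinct $x_1,\dots,x_m\in X$ and all distinct $y_1,\dots,y_m\in Y$.
\end{definition}

When $|Y|=n$, the best possible order of $q$ is $1/n$. For spanning trees, the underlying Dirac-type theorem is the following.

\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi \cite{KSS95,KSS01}]\label{thm:KSS}
For every $\alpha>0$ there is $c>0$ such that, for large $n$, every $n$-vertex graph of minimum degree at least $(1/2+\alpha)n$ contains every $n$-vertex tree $T$ with $\Delta(T)\le cn/\log n$.
\end{theorem}

Kathapurkar and Montgomery \cite{KM} extended this to oriented trees in digraphs. Yan \cite{Yan} showed that for $\Delta\gg n/\log n$ a minimum degree of roughly $n-n^{1-(1+o(1))\Delta/n}$ forces all spanning trees of maximum degree $\Delta$. Joos and Schrodt \cite{JS} counted the copies of trees of maximum degree $e^{o(\sqrt{\log n})}$. To our knowledge, optimal spread has so far been obtained only for trees of bounded degree.

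\begin{theorem}[Pham, Sah, Sawhney, Simkin \cite{PSSS}]\label{thm:old}
For all $\alpha>0$ and $\Delta$ there is $C$ such that the following holds for large $n$. If $G$ is an $n$-vertex graph of minimum degree at least $(1/2+\alpha)n$ and $T$ is an $n$-vertex tree with $\Delta(T)\le\Delta$, then there is a $(C/n)$-spread random embedding of $T$ into $G$.
\end{theorem}

Bastide, Legrand-Duchesne and M\"uyesser \cite{BLM} proved, without the regularity lemma, a rooted form of Theorem~\ref{thm:old} in which the image of one vertex is prescribed. They raised the problem of weakening the assumption on $\Delta(T)$ towards the range $o(n/\log n)$. We solve this problem and find the exact constant in front of $n/\log n$.

Let $\delta_*=(\sqrt5-1)/2$, and for $\delta\in(1/2,1)$ let
\[
\kappa_0(\delta)=\log\frac{\delta}{1-\delta}.
\]
We define $\kappa_j$ for $j\in\{1,2\}$ as follows. If $\delta\ge\delta_*$, then $\kappa_j(\delta)=\kappa_0(\delta)$. If $1/2<\delta<\delta_*$, put $s=j(2\delta-1)$ and $h=j(1-\delta)$, and let
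\begin{equation}\label{eq:kappa}
\kappa_j(\delta)=\min\Big\{h\log\frac1{q_1}+(1-h)\log\frac1{q_2}\ :\ q_1,q_2\in(0,1],\ \ sq_1+(\delta-s)q_2\le1-\delta\Big\}.
\end{equation}
The minimiser is given in \eqref{eq:minimiser}. The function $\kappa_1$ governs graphs and $\kappa_2$ governs digraphs. As $\alpha\to0$, we have $\kappa_1(1/2+\alpha)\sim2\alpha$ and $\kappa_2(1/2+\alpha)\sim8\alpha^2$.

\begin{theorem}\label{thm:main}
For all $\alpha,\eps>0$ there are $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and all $\delta\in[1/2+\alpha,1)$. Suppose that either
\begin{itemize}[itemsep=0pt]
\item $j=1$, $G$ is an $n$-vertex graph of minimum degree at least $\delta n$, and $T$ is an $n$-vertex tree; or
\item $j=2$, $G$ is an $n$-vertex digraph with all in- and out-degrees at least $\delta n$, and $T$ is an $n$-vertex oriented tree.
\end{itemize}
Suppose also that
\[
\Delta(T)\le(1-\eps)\,\kappa_j(\delta)\,\frac{n}{\log n}.
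\]
Then for all $t\in V(T)$ and $v\in V(G)$ there is a random embedding $\phi\colon T\to G$ with $\phi(t)=v$ whose restriction to $T-t$ is $(C/n)$-spread. In particular, there is a $(C/n)$-spread random embedding of $T$ into $G$.
\end{theorem}

The constant $C$ does not depend on $\Delta(T)$. Moreover, $\delta$ may tend to $1$ with $n$, so that $\Delta(T)$ may be linear in $n$. Theorem~\ref{thm:main} therefore contains spread versions of Theorem~\ref{thm:KSS} and of the embedding theorems of \cite{KM} and \cite{Yan}. It has the usual consequences.

\begin{corollary}\label{cor:robust}
In the setting of Theorem~\ref{thm:main}, there are at least $(n/C)^n$ embeddings of $T$ into $G$. Moreover, there is $C'=C'(\alpha,\eps)$ such that, if each edge of $G$ is kept independently with probability $p\ge C'\Delta(T)\log n/n$, then with high probability a copy of $T$ remains.
\end{corollary}

For trees of maximum degree $n^{\Theta(1)}$, this order of $p$ is needed in general even when $G=K_n$ \cite{Kri}.

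We turn to sharpness. Let $T_{n,k}$ be the tree with a root $t$, with $k$ children of $t$ called \emph{centres}, and with $n-k-1$ leaves shared as equally as possible among the centres. In the directed setting, we orient the edges at $t$ away from $t$, and at each centre we orient half of the leaf edges (up to rounding) in each direction. If $k=O(\log n)$, then $\Delta(T_{n,k})=(1+o(1))n/k$.

\begin{theorem}\label{thm:sharp}
Fix $\delta\in(1/2,1)$ and $\eps\in(0,1)$, and let $n$ be large.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $1\le k\le(1-\eps)\log n/\kappa_j(\delta)$, then there is an $n$-vertex graph \textup{(}$j=1$\textup{)} or digraph \textup{(}$j=2$\textup{)} $G$ satisfying the degree condition of Theorem~\ref{thm:main}, with a vertex $v$ such that no embedding of $T_{n,k}$ maps $t$ to $v$.
\item If $1\le k\le(1-\eps)\log n/\kappa_0(\delta)$, then there is an $n$-vertex graph $G$ of minimum degree at least $\delta n$, with a set $Z$ of at most $n^{1-\eps/5}$ vertices, such that every embedding of $T_{n,k}$ maps $t$ into $Z$. In particular, no random embedding is $q$-spread with $q<n^{-1+\eps/5}$.
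\end{enumerate}
\end{theorem}

So the rooted conclusion of Theorem~\ref{thm:main} is sharp for every $\delta$, and the unrooted conclusion is sharp for every $\delta\ge\delta_*$.

Kelly, M\"uyesser and Pokrovskiy \cite{KMP} associate two minimum degree thresholds with a family of graphs, one for containment and one for an $O(1/n)$-spread embedding. They show that the two agree for factors, and \cite[Section 1.1]{BLM} discusses the possibility that every Dirac-type theorem has a spread version. Our last result shows that this fails when the degrees of the target graph are unrestricted.

\begin{theorem}\label{thm:gap}
For every $\delta\in(\delta_*,1)$ there are $\eta>0$ and $\delta'>\delta$ such that the following holds for large $n$ and $k=\lfloor(1-\eta)\log n/\kappa_0(\delta)\rfloor$. Every $n$-vertex graph of minimum degree at least $\delta n$ contains $T_{n,k}$, but some $n$-vertex graph of minimum degree at least $\delta'n$ admits no $q$-spread random embedding of $T_{n,k}$ with $q<n^{-1+\eta/10}$.
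\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which opens with an overview. The proof uses neither the regularity lemma nor any earlier tree embedding theorem. Theorems~\ref{thm:sharp} and~\ref{thm:gap} are proved in Section~\ref{sec:sharp}.

\subsection{Future directions}

For $\delta<\delta_*$ we do not determine the best constant in the \emph{unrooted} statement. Our results place it between $\kappa_j(\delta)$ and $\kappa_0(\delta)$. For graphs, these bounds differ by a factor of at most $1/\delta<2$.

The best constant in Theorem~\ref{thm:KSS} itself also remains open. For minimum degree $\delta n$, Theorem~\ref{thm:main} gives the lower bound $\kappa_1(\delta)$, and the random graph construction of \cite{KSS01} gives the upper bound $\log\frac1{1-\delta}$. Finally, the trees in Theorem~\ref{thm:gap} have very large degrees, and it would be interesting to know whether such a gap can occur for target graphs of bounded degree.

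\section{Preliminaries}

Logarithms are natural. We write $x\ll y$ when $x$ is chosen sufficiently small in terms of $y$. Digraphs have no loops and at most one edge in each direction between two vertices. A \emph{neighbourhood} in a digraph is any set $N^+(u)$ or $N^-(u)$. We regard a graph as a digraph with $N^+(u)=N^-(u)$ for all $u$, and we orient undirected trees arbitrarily.

In a rooted oriented tree, a non-root vertex $x$ has a parent $\hat x$ and a sign $\sigma(x)$, which is $+$ if the edge is directed from $\hat x$ to $x$ and $-$ otherwise. Thus an injection $\phi$ is an embedding exactly when $\phi(x)\in N^{\sigma(x)}(\phi(\hat x))$ for every such $x$. A \emph{leaf} is a non-root vertex without children.

The objective in \eqref{eq:kappa} is convex and decreasing in each variable. Minimising it along the line $sq_1+(\delta-s)q_2=1-\delta$ gives
\begin{equation}\label{eq:minimiser}
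q_1=\min\Big\{1,\frac{(1-\delta)^2}{2\delta-1}\Big\},\qquad q_2=\frac{1-\delta-sq_1}{\delta-s},\qquad 0<q_2\le\frac{1-\delta}{\delta}\le q_1.
\end{equation}
Here we used that $\delta<\delta_*$ is equivalent to $\frac{1-\delta}{2\delta-1}>\frac1\delta$. Both $q_1$ and $q_2$ tend to $(1-\delta_*)/\delta_*$ as $\delta\to\delta_*$. Hence $\kappa_j$ is positive and continuous on $(1/2,1)$. We also have $\kappa_1\ge\delta\kappa_0$ by \eqref{eq:minimiser}, and $\kappa_j\le\kappa_0$ because $q_1=q_2=(1-\delta)/\delta$ is allowed in \eqref{eq:kappa}.

\subsection{Tree-splittings}

The first lemma is standard.

\begin{lemma}\label{lem:cut}
Let $m\ge1$. Every rooted tree on at most $n$ vertices has a set $S$ of at most $n/m+1$ vertices, including the root, whose removal leaves components of order at most $m$.
\end{lemma}
\begin{proof}
While more than $m$ vertices remain, take a deepest vertex with more than $m$ remaining descendants (counting itself), add it to $S$, and delete it together with its descendants. At the end, add the root to $S$.
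\end{proof}

Given $n$, call a vertex of a rooted tree \emph{heavy} if it is the root or has at least $\sqrt n$ children, and \emph{light} otherwise. A tree on at most $n$ vertices has at most $\sqrt n$ heavy vertices other than the root.

\begin{lemma}\label{lem:light}
Let $1/n\ll\eta$. Let $T'$ be a rooted oriented tree with $(1-\eta/2)n\le|T'|\le n$ in which fewer than $(1-2\eta)n$ leaves have a heavy parent. Then $T'$ has an independent set $I$ of at least $\eta n/40$ non-root vertices such that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item every vertex of $I$ has a light parent and at most one child;
\item no vertex of $T'$ has both an in-neighbour and an out-neighbour in $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Delete the heavy vertices and the leaves with a heavy parent. The remaining forest $F$ has at least $\eta n$ vertices, and every child of a vertex of $F$ is either heavy or in $F$. An isolated vertex of $F$ has a heavy parent, so it is not a leaf of $T'$, and hence it has a heavy child. At most $\sqrt n$ vertices have a heavy child.

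A component of $F$ of order $f\ge2$ has at most $(f-1)/2$ vertices with two or more children in $F$. So at least $(f-1)/2\ge f/4$ of its vertices have their parent in $F$ and at most one child in $F$. Therefore at least $(\eta n-\sqrt n)/4-\sqrt n\ge\eta n/5$ vertices are as in (i). Half of them form an independent set $I_0$.

Label each vertex outside $I_0$ `tail' or `tip' independently and uniformly at random. Keep $x\in I_0$ if all its in-neighbours are labelled `tail' and all its out-neighbours `tip'. Each $x$ is kept with probability at least $1/4$, and the set of kept vertices satisfies (ii).
\end{proof}

\subsection{Probabilistic results}

We use Chernoff's bound for binomial and hypergeometric variables, together with the following standard facts (see, for example, \cite{JLR} for the first).

\begin{lemma}\label{lem:prob}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},itemsep=0pt]
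\item \textup{(Azuma)} If $X_0,\dots,X_m$ is a submartingale with $|X_i-X_{i-1}|\le c_i$, then $\P[X_m\le X_0-a]\le\exp(-a^2/(2\sum c_i^2))$ for $a>0$. The same bound holds for $\P[f\le\E f-a]$ when $f$ is a function of independent variables and changing the $i$th variable changes $f$ by at most $c_i$.
\item \textup{(Doob)} If $0=D_0,D_1,\dots,D_m$ is a martingale in $\mathbb R^n$, then $\P[\max_i\|D_i\|_2\ge a]\le a^{-2}\sum_i\E\|D_i-D_{i-1}\|_2^2$ for $a>0$.
\item \textup{(Dobrushin)} If a stochastic matrix $P$ satisfies $\sum_u\min\{P(w,u),P(w',u)\}\ge\tau$ for all $w,w'$, then $\|\nu P-\nu'P\|_1\le(1-\tau)\|\nu-\nu'\|_1$ for all probability vectors $\nu,\nu'$.
\end{enumerate}
\end{lemma}

\subsection{Balanced distributions}

Let $H$ be a bipartite graph with parts $A$ and $B$. For $Y\subseteq A$ write $\|Y\|=|Y|/|A|$. We call $H$ \emph{$\rho$-dense} if every vertex is adjacent to at least a $\rho$-fraction of the opposite part. A probability distribution $\mu$ on a set $X\subseteq A$ is \emph{$K$-balanced for $H$} if there is a probability distribution $\pi$ on the edges of $H[X,B]$ whose marginal on $X$ is $\mu$, whose marginal on $B$ is uniform, and which satisfies
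\begin{equation}\label{eq:cap}
\frac1{K|A||B|}\le\pi(wu)\le\frac{K}{|A||B|}\qquad\text{for every edge $wu$ of $H[X,B]$.}
\end{equation}
The next lemma is where the functions $\kappa_j$ arise.

\begin{lemma}\label{lem:balance}
Let $1/K\ll\alpha,\xi$, let $\rho\ge1/2+\alpha$ and let $j\in\{1,2\}$. For $i\in[j]$, let $H_i$ be a $(\rho+\xi)$-dense bipartite graph with parts $A$ and $B$. Let $X\subseteq A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X=A$, or if $\|X\|=\rho\ge\delta_*$, then the uniform distribution on $X$ is $K$-balanced for each $H_i$.
\item If $\|X\|=\rho<\delta_*$, then there is a distribution $\mu$ on $X$ that is $K$-balanced for each $H_i$ and satisfies
\[
\sum_{w\in X}\mu(w)\log q(w)\le-\kappa_j(\rho)
\]
for every $q\colon A\to(0,1]$ whose average over $A$ is at most $1-\rho$.
\end{enumerate}
\end{lemma}

We use Hoffman's circulation theorem \cite{Hof} in the following form (see \cite[Chapter 11]{Sch}). Consider a network in which every arc has a lower bound and an upper bound that is at least as large, and in which the nodes have real supplies with sum zero. There is a flow within the bounds whose net outflow at each node equals its supply if and only if, for every set $Z$ of nodes,
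\begin{equation}\label{eq:hoffman}
\sum_{e\text{ leaving }Z}\mathrm{upper}(e)-\sum_{e\text{ entering }Z}\mathrm{lower}(e)-\mathrm{supply}(Z)\ge0.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
In case (a), put $a=b=1/\|X\|$. In case (b), put
\[
s=j(2\rho-1),\qquad h=j(1-\rho),\qquad a=\frac{1-h}{\rho-s},\qquad b=\frac hs,
\]
so that $a<1/\rho<b$. In both cases $\alpha\le a\le b\le1/\alpha$. Let $\mathcal M$ be the set of probability distributions on $X$ with all values in $[a/|A|,b/|A|]$. If $j=1$, let $H_2$ be the complete bipartite graph. We first find $\mu\in\mathcal M$ that is $K$-balanced for both $H_1$ and $H_2$.

For $Y\subseteq X$ and $i\in\{1,2\}$, let
\[
f_i(Y)=\frac1{|B|}\sum_{u\in B}\min\Big\{K\|N_{H_i}(u)\cap Y\|,\ 1-\frac1K\|N_{H_i}(u)\cap(X\setminus Y)\|\Big\}.
\]
Call $Y$ \emph{easy} for $H_i$ if $f_i(Y)\ge\min\{b\|Y\|,1-a\|X\setminus Y\|\}$, and \emph{hard} otherwise. If $Y$ is easy, then $\mu(Y)\le f_i(Y)$ for all $\mu\in\mathcal M$. Every set is easy for the complete bipartite graph.

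We claim that a set $Y$ that is hard for $H_i$ satisfies
\begin{equation}\label{eq:hard}
\|Y\|\le1-\rho\qquad\text{and}\qquad f_i(Y)\ge\rho.
\end{equation}
Indeed, if $\|Y\|>1-\rho$, then $\|N_{H_i}(u)\cap Y\|\ge\xi\ge1/K$ for all $u\in B$. Then $f_i(Y)\ge1-\|X\setminus Y\|/K$, and $Y$ is easy. Next, the average of $\|N_{H_i}(u)\cap Y\|$ over $u\in B$ is at least $(\rho+\xi)\|Y\|$. So this quantity is at least $\xi\|Y\|/2$ for at least $(\rho+\xi/2)|B|$ vertices $u$, and
\[
f_i(Y)\ge(\rho+\xi/2)\min\{K\xi\|Y\|/2,\ 1-1/K\}\ge\min\{b\|Y\|,\rho\}.
\]
A hard set has $f_i(Y)<b\|Y\|$, which proves \eqref{eq:hard}.

Now let $Y_1,Y_2\subseteq X$. We show that some $\mu'\in\mathcal M$ satisfies $\mu'(Y_i)\le f_i(Y_i)$ for both $i$. By \eqref{eq:hard}, it suffices that $\mu'(Y_i)\le\rho$ whenever $Y_i$ is hard for $H_i$. In case (a) the uniform distribution works, because $(1-\rho)/\|X\|\le\rho$. In case (b), at most $j$ of the sets are hard, and each hard set misses at least $(2\rho-1)|A|=2|X|-|A|$ vertices of $X$. Choose $S\subseteq X$ with $\|S\|=s$ that contains this many vertices outside each hard set. Let $\mu'$ equal $b/|A|$ on $S$ and $a/|A|$ on $X\setminus S$. Then $\mu'\in\mathcal M$, and a hard set $Y_i$ has $\mu'(X\setminus Y_i)\ge b(2\rho-1)=1-\rho$, as required. It follows that
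\begin{equation}\label{eq:cutcond}
f_1(Y_1)+f_2(Y_2)-1\ge\mu'(Y_1\cap Y_2)-\mu'(X\setminus(Y_1\cup Y_2))\ge a\|Y_1\cap Y_2\|-b\|X\setminus(Y_1\cup Y_2)\|.
\end{equation}

Build a network with four layers $B_1,X_1,X_2,B_2$, which are copies of $B,X,X,B$. Join $B_1$ to $X_1$ along the edges of $H_1$, and $X_2$ to $B_2$ along the edges of $H_2$, with the bounds in \eqref{eq:cap}. For each $w\in X$, add an arc from its copy $w_1\in X_1$ to its copy $w_2\in X_2$, with bounds $a/|A|$ and $b/|A|$. Nodes of $B_1$ have supply $1/|B|$, nodes of $B_2$ have supply $-1/|B|$, and the others have supply zero.

Given a set $Z$ of nodes, let $Y_1=\{w:w_1\notin Z\}$ and $Y_2=\{w:w_2\in Z\}$. The middle arcs contribute $b\|X\setminus(Y_1\cup Y_2)\|-a\|Y_1\cap Y_2\|$ to the left side of \eqref{eq:hoffman}. A node $u\in B_1$, together with its arcs, contributes
\[
\frac{K\|N_{H_1}(u)\cap Y_1\|-1}{|B|}\ \text{ if }u\in Z,\qquad\text{and}\qquad-\frac{\|N_{H_1}(u)\cap(X\setminus Y_1)\|}{K|B|}\ \text{ if }u\notin Z.
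\]
So $B_1$ contributes at least $f_1(Y_1)-1$. In the same way, $B_2$ contributes at least $f_2(Y_2)$. Thus \eqref{eq:cutcond} implies \eqref{eq:hoffman}, and a flow exists. Its values on the middle arcs form the desired $\mu\in\mathcal M$. This proves (a), since there $\mathcal M$ contains only the uniform distribution.

For (b), write $|A|\mu(w)=b\tau(w)+a(1-\tau(w))$ with $\tau(w)\in[0,1]$. Since $\mu(X)=1=bs+a(\rho-s)$, we have $\sum_{w\in X}\tau(w)=s|A|$. Let $q_1$ and $q_2$ be the averages of $q$ over $X$ with weights $\tau$ and $1-\tau$ respectively. Then $sq_1+(\rho-s)q_2\le1-\rho$, so Jensen's inequality and \eqref{eq:kappa} give
\[
\sum_{w\in X}\mu(w)\log q(w)\le h\log q_1+(1-h)\log q_2\le-\kappa_j(\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Overview}

We embed all but $\beta n$ vertices of $T$ by a random greedy process, and insert the remaining vertices by random switchings.

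For the first stage, we cut the tree into $o(n)$ pieces, each of order $o(n)$. The top vertex of a piece has to land in the neighbourhood of its parent's image. We draw it from a balanced distribution on that neighbourhood, which allows each of its children to be uniformly distributed on the available vertices. Deeper vertices follow a doubly stochastic matrix. The process therefore uses up $G$ evenly, and the unused set keeps the minimum degree condition. Random walks driven by fractional perfect matchings were used in this way by Cuckler and Kahn \cite{CK} and, for trees, by Joos and Schrodt \cite{JS}. Balanced distributions play a role similar to that of the guide sets of Kathapurkar and Montgomery \cite{KM}.

For the second stage, we move an embedded vertex to an unused vertex $z$ of $G$, and place a new vertex of $T$ in the position that has been vacated. This form of absorption goes back to B\"ottcher, Montgomery, Parczyk and Person \cite{BMPP}, and is also used in \cite{KM}.

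The constant $\kappa_j$ matters only when almost all vertices of $T$ are leaves attached to heavy vertices. Every $z$ must then be adjacent to the images of the parents of linearly many leaves. We measure this by an exponential potential $\Phi$. The expectation of $\Phi$ would not give the sharp constant for $\delta<\delta_*$, so we bound the expectation of $\log\Phi$ instead. Its drift is exactly the quantity controlled by Lemma~\ref{lem:balance}(b).

\subsection{Embedding almost all of the tree}

Throughout the rest of Section~\ref{sec:main}, fix constants
\[
1/n\ll\gamma\ll\beta\ll c\ll1/K\ll\xi\ll\eta\ll\alpha,\eps,
\]
and let $\delta,j,G,T,t,v$ be as in Theorem~\ref{thm:main}. The constants do not depend on $\delta$, and all $o(1)$ terms are uniform in $\delta$, $G$ and $T$. Put $V=V(G)$ and
\[
\kappa=\kappa_j(\delta),\quad\Delta=\frac{(1-\eps)\kappa n}{\log n},\quad\theta=\xi(1-\delta),\quad\lambda=\log\frac1\theta,\quad M=\frac{8K^2}\beta,\quad r=\lceil\beta n\rceil.
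\]
The ratio $\kappa_j(\delta)/\log\frac1{1-\delta}$ is positive and continuous on $[1/2+\alpha,1)$, and it tends to $1$ as $\delta\to1$. It is therefore bounded below in terms of $\alpha$. It is also at most $1$, so
\begin{equation}\label{eq:consts}
\frac{\eps\kappa}{4\lambda}\ge c\qquad\text{and}\qquad\log\big((1+\xi)(1-\delta)\big)\le-(1-\eta)\kappa.
\end{equation}

For a neighbourhood $N$ in $G$, let $q_N\colon V\to(0,1]$ equal $\theta$ on $N$ and $1$ elsewhere. A \emph{test function} is a convex combination of the functions $q_N$. Its average over $V$ is at most $\theta+1-\delta=(1+\xi)(1-\delta)$.

Root $T$ at $t$, and fix a subtree $T'\ni t$ with $n-r$ vertices. From now on, the words heavy, light and leaf refer to $T'$.

\begin{lemma}\label{lem:process}
There are an ordering of $V(T')$ in which parents precede their children, and a random map $\psi\colon V(T')\to V$ with $\psi(t)=v$, such that $\psi$ is an embedding with probability $1-o(1)$ and the following holds. For every $x\ne t$, the conditional distribution $p_x$ of $\psi(x)$, given the images of all earlier vertices, always satisfies
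\begin{enumerate}[label=\textup{\textbf{P\arabic*}},itemsep=0pt]
\item\label{P1} $p_x(w)\le M/n$ for all $w\in V$;
\item\label{P2} $p_x(N)\ge c$ for every neighbourhood $N$;
\item\label{P3} if $x$ is heavy, then $\sum_wp_x(w)\log q(w)\le-(1-\eta)\kappa$ for every test function $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $1-\delta<\gamma$. Take any ordering in which parents precede their children, and choose $\psi(x)$ uniformly among the unused vertices of $N^{\sigma(x)}(\psi(\hat x))$. There are always at least $r-\gamma n\ge\beta n/2$ choices. This gives \ref{P1}, and also $p_x(N)\ge1-2\gamma/\beta\ge c$. By Jensen's inequality and $\gamma\ll\beta,\eta$,
\[
\sum_wp_x(w)\log q(w)\le\log\frac{4(1-\delta)}\beta\le(1-\eta)\log(1-\delta)\le-(1-\eta)\kappa.
\]
So we may assume that $1-\delta\ge\gamma$. In particular, $\Delta=O(n/\log n)$.

\paragraph{Step 1: Split the tree and the host.}
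Apply Lemma~\ref{lem:cut} to $T'$ with $m=n/\sqrt{\log n}$ to obtain $S$. Call a non-root vertex a \emph{head} if it is heavy, lies in $S$, or has its parent in $S$. There are at most $\sqrt n+|S|(\Delta+1)=o(n)$ heads. Delete $t$ and the edge from each head to its parent. This splits $T'-t$ into subtrees $T_1,T_2,\dots$ of order at most $m$, each of which has its top vertex as its only head. Number them so that the parent of each head is $t$ or lies in an earlier subtree. We order $V(T')$ by starting with $t$ and listing the subtrees in turn, with parents before children. Put $n_i=|T_i|-1$.

By Chernoff's bound, we can fix a partition $V\setminus\{v\}=R\cup W$ with $|R|=\lfloor\beta n/2\rfloor$ such that every neighbourhood has density at least $\delta-o(1)$ in both parts. Heads will be embedded into $R$, and all other vertices of $T'-t$ into $W$. Let $R_i$ and $W_i$ be the unused parts of $R$ and $W$ just before $T_i$ is embedded. As there are $o(n)$ heads, every neighbourhood has density at least $\delta-o(1)$ in every $R_i$. The numbers $|W_i|=|W|-\sum_{l<i}n_l$ are deterministic, and all of them are at least $r-|R|\ge\beta n/2$.

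\paragraph{Step 2: Embed one subtree.}
If some neighbourhood has density less than $\delta-\xi$ in $W_i$, we say that the process \emph{fails}. In that case we map all remaining vertices independently and uniformly into $V$. These choices satisfy \ref{P1}--\ref{P3}, by Jensen's inequality and \eqref{eq:consts}.

Otherwise, let $x$ be the head of $T_i$. All auxiliary objects below are chosen by a fixed deterministic rule. Take $X\subseteq N^{\sigma(x)}(\psi(\hat x))\cap R_i$ such that $\rho=|X|/|R_i|$ lies in $[\delta-3\xi,\delta-2\xi]$. For $\sigma\in\{+,-\}$, let $H^\sigma$ be the bipartite graph with parts $R_i$ and $W_i$ that joins each $w\in R_i$ to $N^\sigma(w)\cap W_i$. Both graphs are $(\rho+\xi)$-dense, and they coincide if $j=1$.

Lemma~\ref{lem:balance}, with $\alpha/2$ in place of $\alpha$, gives a distribution $\mu$ on $X$ that is $K$-balanced for both graphs, and that is uniform if $\rho\ge\delta_*$. Let $\pi^+$ and $\pi^-$ be the corresponding distributions on edges, and put $Q^\sigma(w,u)=\pi^\sigma(wu)/\mu(w)$. Writing $U_i$ for the uniform distribution on $W_i$, we have $\mu Q^\sigma=U_i$. Next, apply Lemma~\ref{lem:balance}(a), with $X=A$, to the analogous bipartite graphs between two copies of $W_i$. This gives stochastic matrices $P^\sigma$ on $W_i$ with $U_iP^\sigma=U_i$.

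By \eqref{eq:cap}, every $w\in X$ satisfies
\begin{equation}\label{eq:mu}
\frac1{2K|R_i|}\le\mu(w)\le\frac K{|R_i|}.
\end{equation}
The rows $Q^\sigma(w,\cdot)$ and $P^\sigma(w,\cdot)$ are supported on $N^\sigma(w)\cap W_i$, and for $u$ in this set we get
\begin{equation}\label{eq:rows}
\frac1{K^2|W_i|}\le Q^\sigma(w,u),\,P^\sigma(w,u)\le\frac{2K^2}{|W_i|}.
\end{equation}

Choose $\psi(x)$ according to $\mu$. For each further vertex $y$ of $T_i$ in turn, let $\tilde p_y$ be the row $Q^{\sigma(y)}(\psi(\hat y),\cdot)$ if $\hat y=x$, and the row $P^{\sigma(y)}(\psi(\hat y),\cdot)$ otherwise. Let $p_y$ be $\tilde p_y$ conditioned on avoiding the vertices already used for $T_i$, and choose $\psi(y)$ according to $p_y$. At most $m$ vertices are excluded, so \eqref{eq:rows} gives
\begin{equation}\label{eq:omega}
\|p_y-\tilde p_y\|_1\le\omega,\qquad\text{where }\omega=Mm/n=o(1).
\end{equation}
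If the process never fails, then $\psi$ is an embedding.

\paragraph{Step 3: Check \ref{P1}--\ref{P3}.}
Property \ref{P1} follows from \eqref{eq:mu} and \eqref{eq:rows}, since the conditioning at most doubles each probability. Any two neighbourhoods share at least $\alpha|W_i|$ vertices of $W_i$, so $p_y(N)\ge\alpha/K^2-\omega\ge c$. Similarly $|X\cap N|\ge\alpha|R_i|$, so $\mu(N)\ge\alpha/(2K)\ge c$. This proves \ref{P2}.

Every heavy vertex other than $t$ is a head. A test function $q$ has average at most $\theta+1-\delta+o(1)\le(1+2\xi)(1-\delta)\le1-\rho$ over $R_i$. If $\rho<\delta_*$, then Lemma~\ref{lem:balance}(b) and the uniform continuity of $\kappa_j$ on $[1/2+\alpha/2,\,2/3]$ give
\[
\sum_w\mu(w)\log q(w)\le-\kappa_j(\rho)\le-(1-\eta)\kappa.
\]
If $\rho\ge\delta_*$, then $\mu$ is uniform and $\kappa=\kappa_0(\delta)$, so Jensen's inequality gives
\[
\sum_w\mu(w)\log q(w)\le\log\frac{(1+2\xi)(1-\delta)}{\delta-3\xi}\le-\kappa+10\xi\le-(1-\eta)\kappa.
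\]

\paragraph{Step 4: Show that failure is unlikely.}
Let $\cF_i$ be the history before $T_i$ is embedded, and suppose that the process has not failed by then. For a vertex $y\in T_i$ other than the head, the conditional law of $\psi(y)$ given $\cF_i$ is $\E[p_y\mid\cF_i]$. Let $e_y$ be its $\ell_1$-distance from $U_i$. If $\hat y$ is the head, then $e_y\le\omega$, by \eqref{eq:omega} and $\mu Q^\sigma=U_i$. Otherwise, \eqref{eq:rows} allows us to apply Lemma~\ref{lem:prob}(c) to $P^{\sigma(y)}$ with $\tau=\alpha/K^2$, and we obtain $e_y\le(1-\alpha/K^2)e_{\hat y}+\omega$. By induction,
\begin{equation}\label{eq:mix}
e_y\le K^2\omega/\alpha=o(1).
\end{equation}

Let $\Lambda_i=\sum_yp_y\in\mathbb R^V$, where sums over $y$ run over the $n_i$ vertices of $T_i$ other than the head, and let $\bar\Lambda_i=\E[\Lambda_i\mid\cF_i]$. For every neighbourhood $N$,
\begin{align*}
U_i(N)-U_{i+1}(N)&=\frac{\sum_y\one[\psi(y)\in N]-n_iU_i(N)}{|W_{i+1}|}\\
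&=\frac{\sum_y\big(\one[\psi(y)\in N]-p_y(N)\big)}{|W_{i+1}|}+\frac{(\Lambda_i-\bar\Lambda_i)(N)}{|W_{i+1}|}+\frac{(\bar\Lambda_i-n_iU_i)(N)}{|W_{i+1}|}.
\end{align*}
We bound the partial sums over $i$ of these three terms, setting all terms to zero once the process has failed.

The first terms, revealed one vertex at a time, form a martingale with at most $n$ increments, each of size at most $2/(\beta n)$. By Azuma's inequality and a union bound, with probability $1-o(1)$ all partial sums are at most $\xi/4$, for all $N$.

For the second terms, consider the vector-valued martingale $D_i=\sum_{l\le i}(\Lambda_l-\bar\Lambda_l)/|W_{l+1}|$. By \ref{P1} we have $\|\Lambda_l\|_2^2\le\|\Lambda_l\|_1\|\Lambda_l\|_\infty\le n_l^2M/n$. Since $\sum_ln_l^2\le mn$,
\[
\sum_l\E\|D_l-D_{l-1}\|_2^2\le\frac{4Mm}{\beta^2n^2}=o(1/n).
\]
By Lemma~\ref{lem:prob}(b), with probability $1-o(1)$ we have $|D_i(N)|\le\sqrt n\,\|D_i\|_2\le\xi/4$ for all $i$ and all $N$.

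The absolute values of the third terms sum to $o(1)$, by \eqref{eq:mix}. Hence, with probability $1-o(1)$, every set $W_i$ that the process reaches satisfies $U_i(N)\ge\delta-\xi/2-o(1)>\delta-\xi$ for all $N$. In that event the process never fails.
\end{proof}

\subsection{Finding absorbers}

Let $\psi$ be given by Lemma~\ref{lem:process}. For a neighbourhood $N$ and a vertex $z\in V$, call $x\in V(T')\setminus\{t\}$ an \emph{$(N,z)$-absorber} if $\psi(x)\in N$, every in-neighbour of $x$ in $T'$ is mapped into $N^-(z)$, and every out-neighbour of $x$ in $T'$ is mapped into $N^+(z)$.

\begin{lemma}\label{lem:absorbers}
There is an independent set $I\subseteq V(T')\setminus\{t\}$ such that, with probability at least $c/2$, the map $\psi$ is an embedding and $I$ contains at least $c^4n$ $(N,z)$-absorbers for every pair $(N,z)$.
\end{lemma}

\begin{proof}
Since $\psi$ is an embedding with probability $1-o(1)$, it suffices to obtain the absorbers with probability at least $c-o(1)$.

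\paragraph{Case 1: Fewer than $(1-2\eta)n$ leaves have a heavy parent.}
Take $I$ from Lemma~\ref{lem:light}, and fix $(N,z)$. Give each vertex of $I$ the \emph{target} $N$, each in-neighbour of a vertex of $I$ the target $N^-(z)$, and each out-neighbour of a vertex of $I$ the target $N^+(z)$. By Lemma~\ref{lem:light}, no vertex receives two targets and $t$ receives none.

By \ref{P2}, each of these vertices hits its target with conditional probability at least $c$. We may therefore couple $\psi$ with a set $J$ that contains each of them independently with probability $c$, in such a way that every vertex of $J$ hits its target. Let $f$ count the vertices of $I$ that lie in $J$ together with all their neighbours. Each such vertex is an $(N,z)$-absorber, and $\E f\ge c^3|I|\ge2c^4n$.

Changing whether $y\in J$ changes $f$ by at most the number $c_y$ of vertices of $I$ equal or adjacent to $y$. Parents of vertices of $I$ are light, so $c_y\le\sqrt n+1$. Also $\sum_yc_y\le3n$. Lemma~\ref{lem:prob}(a) gives $\P[f<c^4n]\le e^{-\Omega(\sqrt n)}$, and a union bound over the at most $2n^2$ pairs $(N,z)$ finishes this case.

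\paragraph{Case 2: At least $(1-2\eta)n$ leaves have a heavy parent.}
Let $I$ be the set of these leaves. At any point of the process, let $L(z)$ be the number of $y\in I$ whose parent has been mapped and satisfies $z\in N^{\sigma(y)}(\psi(\hat y))$. Define
\[
\Phi=\sum_{z\in V}\theta^{L(z)/\Delta}.
\]
Before $t$ is mapped, $\Phi=n$.

Consider a heavy vertex $x$ with $\ell^+$ children of sign $+$ and $\ell^-$ children of sign $-$ in $I$, where $1\le\ell=\ell^++\ell^-\le\Delta$. Just before $x$ is mapped, put $\nu(z)=\theta^{L(z)/\Delta}/\Phi$. If $\psi(x)=w$, then $\Phi$ is multiplied by
\[
\sum_z\nu(z)\Big(q_{N^-(z)}(w)^{\ell^+/\ell}\,q_{N^+(z)}(w)^{\ell^-/\ell}\Big)^{\ell/\Delta}\le q(w)^{\ell/\Delta},
\quad\text{where}\quad
q=\sum_z\nu(z)\Big(\frac{\ell^+}\ell q_{N^-(z)}+\frac{\ell^-}\ell q_{N^+(z)}\Big).
\]
Here we used the weighted AM--GM inequality and the concavity of $a\mapsto a^{\ell/\Delta}$. The test function $q$ is determined before $x$ is mapped. So if $x\ne t$, then \ref{P3} shows that the conditional expected change in $\log\Phi$ is at most $-(1-\eta)\kappa\ell/\Delta$. If $x=t$, then $\nu$ is uniform, so $q(v)\le(1+\xi)(1-\delta)$, and the same bound follows from \eqref{eq:consts}.

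Put $k=n/\Delta$, so that $\log n=(1-\eps)\kappa k$. At the end of the process,
\[
\E[-\log\Phi]\ge(1-\eta)(1-2\eta)\kappa k-\log n\ge\eps\kappa k/2.
\]
On the other hand, $-\log\Phi\le\lambda k$ always, because $L(z)\le n$. Hence $-\log\Phi\ge\eps\kappa k/4$ with probability at least $\eps\kappa/(4\lambda)\ge c$. Since $e^{-\lambda L(z)/\Delta}\le\Phi$, in this event we have
\begin{equation}\label{eq:dominated}
L(z)\ge\frac{\eps\kappa}{4\lambda}\,n\ge cn\qquad\text{for every }z\in V.
\end{equation}

Finally, fix $(N,z)$. For $y\in I$, the indicator $\chi_y$ of the event $z\in N^{\sigma(y)}(\psi(\hat y))$ is determined before $y$ is mapped. By \ref{P2}, the partial sums of $\sum_{y\in I}\chi_y(\one[\psi(y)\in N]-c)$ form a submartingale. By Azuma's inequality and a union bound, with probability $1-o(1)$ the set $I$ contains at least $cL(z)-n^{2/3}$ $(N,z)$-absorbers for every pair $(N,z)$. Together with \eqref{eq:dominated}, this proves the lemma.
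\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition $\psi$ on the event in Lemma~\ref{lem:absorbers}. By \ref{P1}, the unconditioned map takes $m$ prescribed values on $T'-t$ with probability at most $(M/n)^m$. So the conditioned map is a random embedding whose restriction to $T'-t$ is $\frac{2M}{cn}$-spread. Delete from $I$ the at most $r$ vertices that have a child outside $T'$.

\paragraph{Completing the embedding.}
List the vertices of $T-T'$ as $y_1,\dots,y_r$, with parents before children. Let $z_1,\dots,z_r$ be a uniformly random ordering of the vertices not used by $\psi$. Start with $\phi=\psi$. For $i=1,\dots,r$, let $N_i=N^{\sigma(y_i)}(\phi(\hat y_i))$, choose $x_i$ uniformly among the $(N_i,z_i)$-absorbers in $I\setminus\{x_1,\dots,x_{i-1}\}$, and set
\[
\phi(y_i)=\psi(x_i),\qquad\phi(x_i)=z_i.
\]
Absorbers are always taken with respect to $\psi$, so each step has at least $c^4n-2r\ge\beta n$ choices.

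The final map $\phi$ is a bijection with $\phi(t)=v$. All neighbours of $x_i$ in $T$ lie in $V(T')\setminus I$ and are never moved, so the edges at $x_i$ are embedded correctly. The vertex $\hat y_i$ is not in $I$, so it is never moved either, and $\phi(y_i)\in N_i$. Hence $\phi$ is an embedding of $T$.

\paragraph{Checking spreadness.}
Fix distinct $a_1,\dots,a_m\in V(T)\setminus\{t\}$ and distinct $b_1,\dots,b_m\in V$. Each outcome splits $[m]$ into three sets. The set $S_1$ consists of those $l$ for which $a_l\in V(T')$ is not moved, $S_2$ of those for which $a_l\in V(T')$ is moved, and $S_3$ of those for which $a_l\notin V(T')$. There are at most $2^m$ possible splits. Fix one, and consider the event that it occurs and that $\phi(a_l)=b_l$ for all $l$.

This event requires $\psi(a_l)=b_l$ for all $l\in S_1$, which has probability at most $(2M/(cn))^{|S_1|}$. Now fix $\psi$. An index $l\in S_2$ requires $a_l$ to be chosen as the absorber at the step $i$ with $z_i=b_l$. An index $l\in S_3$ requires $\psi^{-1}(b_l)$ to exist and to be chosen as the absorber at the step $i$ with $y_i=a_l$. Let $d$ be the number of absorbers that are required both by an index in $S_2$ and by an index in $S_3$. This number is determined by $\psi$.

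These $d$ absorbers prescribe $d$ different entries of the ordering $z_1,\dots,z_r$. The ordering complies with probability at most $(r-d)!/r!\le(e/r)^d$. Given the ordering, each of the $|S_2|+|S_3|-d$ required absorbers must be chosen at a specified step, which has probability at most $(\beta n)^{-(|S_2|+|S_3|-d)}$. Since $r\ge\beta n$ and $e/\beta\le2M/c$, we conclude that
\[
\P[\phi(a_l)=b_l\text{ for all }l\in[m]]\le2^m\Big(\frac{2M}{cn}\Big)^m.
\]
This proves the rooted statement with $C=4M/c$. The unrooted statement follows by first choosing $v$ uniformly at random.
\end{proof}

\begin{remark}
The constant $C$ must depend on $\alpha$. For $\alpha\le1/10$, let $G$ be the union of two cliques of order $\lceil(1/2+\alpha)n\rceil+1$ that meet in a set $S$ of size $(2\alpha+o(1))n$. Every embedding of $T_{n,\lfloor\sqrt n\rfloor}$ maps either the root or at least a third of the centres into $S$. So in any random embedding, some vertex lands in $S$ with probability at least $1/4$. This forces $C\ge1/(9\alpha)$.
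\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
Let $\phi$ be a $(C/n)$-spread random embedding. Each embedding has probability at most $(C/n)^n$, which gives the first claim.

Let $F$ be a set of $f$ edges of $G$. It can lie in the image of $T$ only if it forms a forest, say with $g\le f$ components and $f+g$ vertices. There are at most $n^g\Delta(T)^f$ embeddings of this forest into $T$, so
\[
\P[F\subseteq\phi(E(T))]\le n^g\Delta(T)^f(C/n)^{f+g}\le\big(C^2\Delta(T)/n\big)^f.
\]
The theorem of \cite{FKNP} gives an absolute constant $K_0$ with the following property. Suppose that a random set of size at most $n$ contains each fixed set $F$ with probability at most $q^{|F|}$, and that $p\ge K_0q\log n$. Then a $p$-random subset of the ground set contains a member of its support with probability tending to $1$ as $n\to\infty$. Applying this with $q=C^2\Delta(T)/n$ proves the second claim.
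\end{proof}

\section{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:gap}}\label{sec:sharp}

\subsection{Extremal constructions}

As in \cite{KSS01,Yan}, the obstruction is that the centres of a spanning copy of $T_{n,k}$ dominate all other vertices. We use two further constraints: the centres lie in a single neighbourhood, and each centre has only a limited number of leaves.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Both constructions use the following gadget. Given a set $X$ of at most $n$ vertices and a function $q\colon X\to(0,1]$, take a new independent set $Z'$ of $\lceil n^{1-\eps/4}\rceil$ vertices. Join each $z\in Z'$ to each $w\in X$ (in both directions) independently with probability $1-q(w)$. By Chernoff's bound and a union bound over at most $n^{k+1}=e^{O(\log^2n)}$ sets $D$, some outcome has the following two properties.
\begin{enumerate}[label=\textup{\textbf{G\arabic*}},itemsep=0pt]
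\item\label{G1} Each $z\in Z'$ has at most $\sum_{w\in X}q(w)+o(n)$ non-neighbours in $X$.
\item\label{G2} Each $D\subseteq X$ with $|D|\le k$ and $\prod_{w\in D}q(w)\ge n^{-1+\eps/2}$ has more than $k$ common non-neighbours in $Z'$.
\end{enumerate}
For \ref{G2}, note that the number of common non-neighbours is binomial with mean at least $n^{\eps/4}$.

\paragraph{Part (b).}
Choose a rational $\rho\in(\delta,1)$ so close to $\delta$ that $k\kappa_0(\rho)\le(1-\eps/2)\log n$. Write $\rho=d/m$ with $d$ even, so that there is a $d$-regular graph on $m$ vertices. Let $G_0$ be a balanced blow-up of this graph on $n-m\lceil n^{1-\eps/4}\rceil$ vertices, with classes $V_1,\dots,V_m$. Let $X_i$ be the neighbourhood in $G_0$ of the vertices of $V_i$. For each $i$, attach a gadget $Z_i$ to $X_i$ with $q\equiv(1-\rho)/\rho$, and join $Z_i$ completely to $V(G_0)\setminus X_i$. By \ref{G1}, the resulting graph $G$ has minimum degree at least $(\rho-o(1))n\ge\delta n$. The set $Z=\bigcup_iZ_i$ is independent and has at most $n^{1-\eps/5}$ vertices.

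Suppose that an embedding maps $t$ into $V_i$. Then all centres lie in $X_i\cup Z$. Those in $Z$ have no neighbours in $Z_i$, and those in $X_i$ form a set to which \ref{G2} applies. So more than $k$ vertices are adjacent to no centre, a contradiction.

\paragraph{Part (a).}
For $\delta\ge\delta_*$ this follows from (b). Otherwise, choose $\rho\in(\delta,\delta_*)$ so close to $\delta$ that $k\kappa_j(\rho)\le(1-2\eps/3)\log n$. Let $s,h,q_1,q_2$ be as in \eqref{eq:kappa} and \eqref{eq:minimiser}, with $\rho$ in place of $\delta$.

Partition the vertex set as $\{v\}\cup X\cup U\cup Z'$, where $|X|=\lfloor\rho n\rfloor$ and $|Z'|=\lceil n^{1-\eps/4}\rceil$. Choose sets $S^+,S^-\subseteq X$ of size $\lfloor(2\rho-1)n\rfloor$, equal if $j=1$ and disjoint if $j=2$, and put $S=S^+\cup S^-$. Include, in both directions, all edges inside $X\cup\{v\}$, all edges inside $U$, and all edges between $U$ and $Z'$. Add all edges from $S^+$ to $U$ and all edges from $U$ to $S^-$. Finally, attach $Z'$ to $X$ as a gadget, with $q=q_1$ on $S$ and $q=q_2$ on $X\setminus S$. Since $\sum_{w\in X}q(w)=(1-\rho+o(1))n$, all in- and out-degrees are at least $(\rho-o(1))n\ge\delta n$. If $j=1$, the result is a graph.

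Suppose that an embedding maps $t$ to $v$. Then the centres form a set $D\subseteq X$, and every vertex of $U$ is the image of a leaf. A centre outside $S$ has no leaves in $U$, and a centre in $S$ has at most $(1+o(1))n/(jk)$ leaves in $U$. As $|U|=(1-\rho-o(1))n$, we get $|D\cap S|\ge(h-o(1))k$. Since $q_1\ge q_2$,
\[
\prod_{w\in D}q(w)\ge e^{-(\kappa_j(\rho)+o(1))k}\ge n^{-1+\eps/2}.
\]
By \ref{G2}, more than $k$ vertices are adjacent to no centre, a contradiction.
\end{proof}

\subsection{Containment without spread}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $1/n\ll\eta\ll\tau\ll\delta-\delta_*,1-\delta$. The second assertion follows from Theorem~\ref{thm:sharp}(b) with $\eps=\eta/2$, for any $\delta'>\delta$ with $(1-\eta)\kappa_0(\delta')\le(1-\eta/2)\kappa_0(\delta)$.

For the first assertion, let $G$ be an $n$-vertex graph of minimum degree at least $d=\lceil\delta n\rceil$. For each vertex $u$, fix $X_u\subseteq N(u)$ of size $d$. Put $p=(2\delta-1)/\delta$, so that $|X_u\cap X_v|\ge pd$ for all $u,v$. Call a $k$-tuple of vertices \emph{dominating} if it has an entry in every set $X_u$. We first find $v$ such that a uniformly random tuple from $X_v^k$ is dominating with probability $1-o(1)$. Let $\mathcal N$ be a maximal set of vertices such that $|X_u\setminus X_{u'}|\ge\tau d$ for all distinct $u,u'\in\mathcal N$.

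Suppose that $|\mathcal N|\ge n^{2\eta}$, and take $\mathcal N'\subseteq\mathcal N$ of size $\lceil n^{2\eta}\rceil$. For each $v\in\mathcal N'$, the proportion of tuples in $X_v^k$ that also lie in $X_{v'}^k$ for another $v'\in\mathcal N'$ is at most $|\mathcal N'|(1-\tau)^k=o(1)$. Removing these tuples makes the sets $X_v^k$ with $v\in\mathcal N'$ pairwise disjoint. The total number of non-dominating tuples in $V(G)^k$ is at most
\[
n(n-d)^k\le ne^{-\kappa_0(\delta)k}d^k=O(n^\eta)\,d^k.
\]
So one of these disjoint sets contains only $O(n^{-\eta})d^k$ of them, and the corresponding $v$ is as required.

Suppose instead that $|\mathcal N|<n^{2\eta}$. Let $v$ be arbitrary, and take a random tuple from $X_v^k$. By Chernoff's bound, with probability at least $1-n^{2\eta}e^{-pk/8}=1-o(1)$ it has at least $pk/2$ entries in $X_{u'}$ for every $u'\in\mathcal N$. By maximality, for each vertex $u$ we can fix $u'\in\mathcal N$ with $|X_{u'}\setminus X_u|<\tau d$. The probability that at least $pk/2$ entries lie in $X_{u'}\setminus X_u$ is at most $2^k\tau^{pk/2}\le n^{-2}$. Hence the tuple is dominating with probability $1-o(1)$.

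Since $\delta>\delta_*$, we have $p>1-\delta$. Fix $p'\in(1-\delta,p)$, and call a vertex \emph{poor} if it is adjacent to fewer than $p'k$ entries of the random tuple. Each vertex is poor with probability $n^{-\Omega(1)}$, and the entries are distinct with probability $1-o(1)$. By Markov's inequality, there is therefore a dominating tuple in $X_v^k$ with distinct entries and with at most $n/(2k)$ poor vertices. Map $t$ to $v$ and the centres to the entries of this tuple.

It remains to match the $n-k-1$ unused vertices to the leaves. By Hall's theorem, it suffices to show that for every non-empty set $U$ of unused vertices, the centres with a neighbour in $U$ have at least $|U|$ leaves in total. If $|U|\le n/(2k)$, then one centre is enough, and there is one because the tuple is dominating. If $n/(2k)<|U|\le(1-\delta)n$, then $U$ contains a vertex that is not poor, which gives at least $(p'-o(1))n\ge|U|$ leaves. If $|U|>(1-\delta)n$, then every centre has a neighbour in $U$. So $G$ contains $T_{n,k}$.
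\end{proof}

\end{document}
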